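\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\U{{\mathcal U}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{example}{Example}[section]

\title{Block-spin transforms of low-temperature phases are almost Gibbsian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the majority-rule, Kadanoff and block-averaging transforms of the low-temperature Ising phases are almost Gibbsian in every dimension $d\ge2$: their conditional probabilities are continuous at almost every configuration. For the majority rule, the temperature threshold does not depend on the block size. These facts follow from a general theorem, by which the spin system conditioned on a typical block configuration has a unique Gibbs measure and forgets arbitrary boundary conditions at a stretched exponential rate. The theorem uses no monotonicity and also applies to Pirogov--Sinai phases.
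\end{abstract}

\section{Introduction}

This paper is about the images of Gibbs measures under block-spin transformations. Such a transformation cuts the lattice into cubes and replaces the spins of each cube by a single variable, for instance their majority. The renormalization group method treats the image as a new Gibbs measure, which requires its conditional probabilities to depend continuously on the conditioning. This can fail. One is then led to ask (1) whether continuity holds at \emph{almost every} configuration, in which case the image is called \emph{almost Gibbsian}, and (2) whether the images of coexisting phases are described by the \emph{same} conditional probabilities. We answer both questions at low temperature.

The failure of continuity was discovered by \citet{GP} and \citet{Israel}. \citet{EFS} proved it for the low-temperature Ising model under decimation, Kadanoff transformations, block averaging and some majority rules, and \citet{EFK} proved it for majority rules in a strong field. In response, Dobrushin proposed to recover a Gibbsian description on a set of full measure (see \citealp{DS}). Two notions came out of this program. A measure is \emph{weakly Gibbsian} if it has a potential that is summable almost everywhere. The almost Gibbsian property is strictly stronger \citep{MRV}. It asks that a typical configuration in a large box screen off \emph{every} configuration outside the box, however atypical. See \citet{ELP} for a survey.

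The weak property is known for many renormalized Ising measures, by the work of \citet{BKL}, \citet{MRSV} and \citet{BCO}. The stronger one was proved for decimations, possibly noisy, by \citet{FLR} and \citet{KLR}, building on \citet{FP}. Those proofs use the fact that an Ising ferromagnet conditioned on such an image is again a ferromagnet, so that only the two extreme boundary conditions need to be compared. This is lost when the block variable depends on several spins. For example, two configurations with a positive majority can have a minimum with a negative majority, so the FKG lattice condition fails. To our knowledge, almost Gibbsianness of the low-temperature phases has remained open for the majority rule, for block averaging, and for Kadanoff transformations with blocks of more than one site.

Our main result, Theorem \ref{main}, concerns \emph{dilute} phases, that is, phases satisfying a Peierls bound. It states that the spin system conditioned on a typical image configuration has a unique Gibbs measure, provided no other periodic Gibbs measure has the same image. This proviso is also necessary. Theorem \ref{ising} then settles the three cases above, in every dimension $d\ge2$ and for every block size.

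The proof compares two copies of the conditioned system, one in equilibrium and one with an arbitrary boundary condition. We exchange the copies on a cluster containing their disagreements, as in \citet{vdB}. The cluster is enlarged so that the exchange respects the block constraints, and it is truncated to a box, so that the exchange costs an energy proportional to the section of the cluster. It follows that a cluster reaching far must have large sections at every radius, and hence fill a positive fraction of the volume. This step is modelled on De Giorgi's density estimate for minimal surfaces; related arguments on minimal sections appear in \citet{BIV}. A positive fraction is then excluded by the variational principle, whose relevance to almost Gibbsianness was shown by \citet{FLR}.

Section \ref{sec:notation} fixes the notation and Section \ref{sec:assumptions} introduces our assumptions. The main theorem and its consequences are stated in Section \ref{sec:main} and applied in Section \ref{sec:applications}. Sections \ref{sec:proof} and \ref{sec:transfer} contain the proofs, and Section \ref{sec:conclusion} lists what remains open.

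\section{Notation and basic definitions}\label{sec:notation}

Fix $d\ge2$, a finite set $S$ of spins and an integer $R\ge1$. Throughout,
\[
\alpha:=\frac{d-1}{d}.
\]
Two distinct sites of $\Z^d$ are \emph{adjacent} if their $\ell^\infty$ distance is at most $R$, and connectedness refers to this relation. The set of sites outside $\Lambda$ that are adjacent to $\Lambda$ is denoted by $\partial\Lambda$. Shifts are written $(\vartheta_x\sigma)_z=\sigma_{x+z}$. A function is \emph{local} if it depends on finitely many coordinates.

An \emph{interaction of range $R$} is a translation-invariant family $\Phi$ of functions $\Phi_X:S^X\to\R$ which vanish unless the sites of $X$ are pairwise adjacent. The inverse temperature is included in $\Phi$. We put
\[
H_\Lambda:=\sum_{X\cap\Lambda\ne\emptyset}\Phi_X,\qquad K:=1+4\sum_{X\ni0}\|\Phi_X\|_\infty .
\]
For finite $\Lambda$, let $\gamma_\Lambda(\cdot|\tau)$ be the probability measure on configurations equal to $\tau$ off $\Lambda$ with weights proportional to $e^{-H_\Lambda}$. A \emph{Gibbs measure} is a probability measure $\rho$ on $S^{\Z^d}$ with $\rho\gamma_\Lambda=\rho$ for all finite $\Lambda$. A \emph{pure phase} is an extremal Gibbs measure that is translation invariant.

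Fix an integer $b\ge1$. The \emph{blocks} are the cubes $B_y:=by+\{0,\dots,b-1\}^d$, $y\in\Z^d$. We write
\[
B_V:=\bigcup_{y\in V}B_y,\qquad Q_n:=[-Rn,Rn]^d\cap\Z^d,\qquad \Lambda_n:=B_{Q_n},
\]
so that $\partial\Lambda_n\subset\Lambda_{n+1}$. \emph{Periodic} means invariant under $b\Z^d$.

\begin{defi}
A \emph{block kernel} with values in a finite set $A$ is a family $T(\cdot|s)$, $s\in S^{B_0}$, of probability measures on $A$. We discard the letters that never occur, so that each $a\in A$ has $T(a|s)>0$ for some $s$.
\end{defi}

Deterministic rules are allowed. Put $T_V(\eta|\sigma):=\prod_{y\in V}T(\eta_y|\sigma_{B_y})$. For a Gibbs measure $\rho$, let $\P_\rho$ be the law of a pair $(\sigma,\eta)$ in which $\sigma$ has law $\rho$ and, given $\sigma$, the variables $\eta_y$ are independent with laws $T(\cdot|\sigma_{B_y})$. The law of $\eta$ is the \emph{image} $T\rho$. It charges every cylinder.

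A \emph{non-null specification} on $A^{\Z^d}$ is a family of probability kernels $\gamma'_V(a|\eta)$, for $V$ finite and $a\in A^V$, with three properties. Each $\gamma'_V$ depends only on $\eta$ off $V$. Each is bounded below by a positive constant. For $V\subset U$, conditioning $\gamma'_U$ on the variables in $U\setminus V$ gives $\gamma'_V$. A measure is \emph{consistent} with $\gamma'$ if these kernels are versions of its conditional probabilities.

\begin{defi}
A probability measure $\nu$ on $A^{\Z^d}$ is \emph{almost Gibbsian} if it is consistent with a non-null specification $\gamma'$ such that all the functions $\gamma'_V(a|\cdot)$ are continuous, for the product topology on $A^{\Z^d}$, at $\nu$-almost every point.
\end{defi}

For $V\subset Q_n$, the \emph{continuity rate} of an image $\nu$ at $\eta$ is
\[
\omega_n(V,\eta):=\sup\big|\nu(a|\zeta_{U\setminus V})-\nu(a|\zeta'_{U'\setminus V})\big|.
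\]
The supremum is over $a\in A^V$, finite sets $U,U'\supset Q_n$, and all $\zeta,\zeta'$ equal to $\eta$ on $Q_n\setminus V$. Our two questions now read as follows.
\begin{description}
\item[Q1.] Is the image of a pure phase almost Gibbsian?
\item[Q2.] Does one specification serve for the images of all pure phases, without creating new ones?
\end{description}

As in \citet{EFS}, we approach them through the \emph{constrained system}. For $\eta\in A^{\Z^d}$ and finite $V$, let $\gamma^\eta_V(\cdot|\tau)$ be the probability measure on configurations equal to $\tau$ off $B_V$ with weights proportional to
\[
e^{-H_{B_V}(\sigma)}\,T_V(\eta|\sigma).
\]
These kernels are well defined and consistent for every $\eta$. We abbreviate $\gamma^\eta_n:=\gamma^\eta_{Q_n}$. Let $\rho_\eta$ be the conditional law of $\sigma$ given $\eta$ under $\P_\rho$. By Bayes' formula, for $T\rho$-almost every $\eta$,
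\begin{equation}\label{posterior}
\rho_\eta\gamma^\eta_n=\rho_\eta\qquad\text{for all }n.
\end{equation}
For $\Delta\subset\Lambda_n$, the influence of the boundary on $\Delta$ is
\[
\delta_n(\Delta,\eta):=\max_{\tau,\tau'}\ \max_{F\subset S^\Delta}\big|\gamma^\eta_n(\sigma_\Delta\in F|\tau)-\gamma^\eta_n(\sigma_\Delta\in F|\tau')\big| .
\]
It is non-increasing in $n$. Finally, let
\[
\U:=\{\eta:\ \delta_n(\Delta,\eta)\to0\text{ for every finite }\Delta\}.
\]
This translation-invariant Borel set consists of the $\eta$ for which the constrained system has a unique Gibbs measure. We denote that measure by $\pi^\eta$.

\section{Dilute phases and stable kernels}\label{sec:assumptions}

Choose a \emph{reference spin} in $S$, denoted by $+$. A \emph{defect} of a configuration is a site carrying another spin. Our first assumption is an abstract form of the Peierls estimate.

\begin{defi}\label{def:dilute}
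Consider a countable set of \emph{contours} $\Gamma$, each with a size $|\Gamma|\in\{1,2,\dots\}$, a weight $w(\Gamma)\ge0$, and a \emph{hull} $I(\Gamma)\subset\Z^d$ with $|I(\Gamma)|\le|\Gamma|^{1/\alpha}$. A measure $\mu$ is \emph{$p$-dilute} if, for some such set, a sample $\sigma$ of $\mu$ can be coupled with a random family $\mathcal C$ of contours so that
\begin{enumerate}
\item[(a)] every defect of $\sigma$ lies in the hull of a contour of $\mathcal C$;
\item[(b)] $\P(\Gamma_1,\dots,\Gamma_k\in\mathcal C)\le w(\Gamma_1)\cdots w(\Gamma_k)$ for distinct $\Gamma_1,\dots,\Gamma_k$;
\item[(c)] $\sum_{\Gamma:\,|\Gamma|=n,\ x\in I(\Gamma)}w(\Gamma)\le p^n$ for all $x$ and $n$.
\end{enumerate}
\end{defi}

\begin{defi}
Let $0<\theta\le1$. The kernel $T$ is \emph{$\theta$-stable} if $T(\cdot|s)$ is the same for all $s\in S^{B_0}$ having fewer than $\theta b^d$ defects.
\end{defi}

\begin{defi}
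The kernel $T$ \emph{identifies} a pure phase $\mu$ if $\mu$ is the only periodic Gibbs measure with image $T\mu$.
\end{defi}

\begin{obs}\label{obs}\leavevmode
\begin{enumerate}
\item Every block kernel is $b^{-d}$-stable. Stability is therefore no restriction on $T$. It only determines how low the temperature has to be.
\item The image of a pure phase is ergodic. Indeed, a pure phase is tail trivial, hence mixing, and $\eta$ is a factor of $\sigma$ and an independent i.i.d.\ field.
\item Suppose that the translation-invariant Gibbs measures are the mixtures of pure phases $\mu^1,\dots,\mu^k$. A periodic Gibbs measure is at most $b^d$ times the average of its translates, so it is such a mixture too. By item 2, $T$ then identifies $\mu^q$ if and only if $T\mu^q\ne T\mu^{q'}$ for all $q'\ne q$.
\end{enumerate}
\end{obs}

\section{Main result and direct consequences}\label{sec:main}

\begin{theo}\label{main}
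There are constants $p_0=p_0(d,R,\theta)>0$ and $c=c(d,\theta)>0$ with the following property. Let $\mu$ be a $p_0$-dilute pure phase of an interaction of range $R$. Let $T$ be a $\theta$-stable block kernel, of any block size, which identifies $\mu$. Then, for $T\mu$-almost every $\eta$ and every finite $\Delta$,
\[
\delta_n(\Delta,\eta)\le\exp(-c\,n^{\alpha})\qquad\text{for all sufficiently large }n.
\]
In particular $T\mu(\U)=1$.
\end{theo}

We prove this in Section \ref{sec:proof}. The next proposition, proved in Section \ref{sec:transfer}, carries the information over to the image. It needs none of the assumptions of Section \ref{sec:assumptions}.

\begin{prop}\label{transfer}
For any $\Phi$ and $T$, there is a non-null specification $\gamma'$ whose kernels are continuous at every point of $\U$, and the following hold.
\begin{enumerate}
\item[(i)] The image of any Gibbs measure satisfies $\omega_n(V,\eta)\le C_V\,\delta_n(\partial B_V,\eta)$ whenever $V\subset Q_{n-1}$, with $C_V$ independent of $n$ and $\eta$.
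\item[(ii)] The map $\rho\mapsto T\rho$ is a bijection from the Gibbs measures with $T\rho(\U)=1$ onto the measures that are consistent with $\gamma'$ and carried by $\U$. Periodic Gibbs measures correspond to translation-invariant images.
\end{enumerate}
\end{prop}

The answers to Q1 and Q2 follow at once.

\begin{coro}[Almost Gibbsianness]\label{cor1}
Under the assumptions of Theorem \ref{main}, $T\mu$ is almost Gibbsian. For $T\mu$-almost every $\eta$ and every finite $V$, we have $\omega_n(V,\eta)\le\exp(-c\,n^\alpha/2)$ for all large $n$.
\end{coro}

\begin{coro}[Preservation of the phase diagram]\label{cor2}
Suppose that the translation-invariant Gibbs measures are the mixtures of pure phases $\mu^1,\dots,\mu^k$, each satisfying the assumptions of Theorem \ref{main} with its own reference spin. Then all mixtures of $T\mu^1,\dots,T\mu^k$ are almost Gibbsian for the single specification $\gamma'$. They are the only translation-invariant measures consistent with $\gamma'$ and carried by $\U$.
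\end{coro}

Identification cannot be dropped from Theorem \ref{main}. If $T\mu(\U)=1$, then Proposition \ref{transfer}(ii) shows that no other Gibbs measure has image $T\mu$.

\section{Applications}\label{sec:applications}

\subsection{The Ising model}

Let $S=\{-1,+1\}$ and $R=1$. Put $\Phi_{\{x\}}=-h\sigma_x$, and $\Phi_{\{x,z\}}=-\beta\sigma_x\sigma_z$ for nearest neighbours $x,z$, with $\beta\ge0$. For $h\ne0$ the Gibbs measure is unique \citep[Chapter 3]{FV}. For $h=0$ and $\beta>\beta_c$, the translation-invariant Gibbs measures are the mixtures of the pure phases $\mu^+$ and $\mu^-$ \citep{Aizenman,Higuchi,Bodineau}. The \emph{majority rule} returns the sign of $\sum_{x\in B_0}s_x$, with ties broken in any way.

\begin{theo}\label{ising}
Let $d\ge2$. In each of the following cases, the image of every translation-invariant Gibbs measure of the Ising model is almost Gibbsian, and Corollaries \ref{cor1} and \ref{cor2} apply to the pure phases.
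\begin{enumerate}
\item[(i)] $T$ is the majority rule with any block size, $\beta\ge\beta_0(d)$, and $h\in\R$.
\item[(ii)] $T$ is any block kernel, $\beta\ge\beta_0(d,b)$, and either $h\ne0$, or $h=0$ and $T\mu^+\ne T\mu^-$.
\item[(iii)] $T$ is any block kernel, $\beta$ is arbitrary, and $|h|\ge h_0(d,b,\beta)$.
\end{enumerate}
\end{theo}

\begin{proof}
We first check diluteness. For $\mu^+$, take the Peierls contours. The size of a contour is its number of plaquettes, its hull is the set of sites it encloses, and $w(\Gamma)=e^{-2\beta|\Gamma|}$. Every coordinate line through the hull crosses the contour, so the Loomis--Whitney inequality gives $|I(\Gamma)|^{d-1}\le|\Gamma|^d$. For large $\beta$, properties (a) and (b) are the classical Peierls estimate. At most $C_d^{\,n}$ contours of size $n$ enclose a given site, so (c) holds with $p=C_de^{-2\beta}$.

For $h>0$ the Gibbs measure stochastically dominates the zero-field plus phase. A monotone coupling shows that it is $p$-dilute with the same $p$. The cases of $\mu^-$ and $h<0$ are symmetric, with reference spin $-1$.

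In case (iii), take the sign of $h$ as reference spin. A site is a defect with conditional probability at most $p=e^{4d\beta-2|h|}$, given all other spins. We can therefore use the defects themselves as contours, with size $1$ and weight $p$.

The majority rule is $\frac12$-stable for both reference spins, and any kernel is $b^{-d}$-stable. This gives the stated dependence of the thresholds.

Identification is automatic when $h\ne0$. When $h=0$ it amounts to $T\mu^+\ne T\mu^-$, by Observation \ref{obs}. For the majority rule, Markov's inequality gives
\[
T\mu^+(\eta_0=-1)\le2\mu^+(\sigma_0=-1)\le\frac{2p}{1-p}<\frac12
\]
when $p<1/5$. Likewise $T\mu^-(\eta_0=+1)<\frac12$, so the two images differ.
\end{proof}

\subsection{Examples}

\begin{example}[Kadanoff transformations]
Let $T(a|s)$ be proportional to $\exp(ta\sum_xs_x)$, where $a=\pm1$ and $t>0$. The conditional mean of $\eta_0$ is $\tanh(t\sum_xs_x)$, which is strictly increasing in each spin. Since $\mu^+$ dominates $\mu^-$ and has a larger magnetization, $T\mu^+\ne T\mu^-$. Thus Theorem \ref{ising}(ii) applies, with a threshold independent of $t$.
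\end{example}

\begin{example}[Block averaging]
Let $\eta_y=\sum_{x\in B_y}\sigma_x$. The means of $\eta_0$ in the two phases differ, so Theorem \ref{ising}(ii) applies for every $h$. For even $b$ and large $\beta$, these images are not Gibbsian \citep{EFS}.
\end{example}

\begin{example}[Pirogov--Sinai phases]
Let $\Phi=\beta\Phi^0$, where the periodic ground states of $\Phi^0$ are finitely many constant configurations satisfying the Peierls condition. For large $\beta$, Pirogov--Sinai theory gives the following (\citealp{Zahradnik}; see also \citealp[Chapter 7]{FV}). The translation-invariant Gibbs measures are the mixtures of pure phases $\mu^q$, one for each stable ground state $q$. Under $\mu^q$, the spin equals $q$ outside the supports and interiors of the external contours. Given distinct contours $\Gamma_1,\dots,\Gamma_k$ all occur as external contours with probability at most $\exp(-c_0\beta\sum_i|\Gamma_i|)$, where $|\Gamma|$ is the cardinality of the support and $c_0>0$.

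Take as hull the union of the support and the interior. As above, $\mu^q$ is $p$-dilute with $p\to0$ as $\beta\to\infty$. Hence, for $\beta\ge\beta_0(\Phi^0,b)$, both corollaries hold for every block kernel under which the $\mu^q$ have distinct images. An instance is the Potts ferromagnet under the plurality rule. This rule is $\frac12$-stable, so its threshold is again independent of $b$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $\nu:=T\mu$. We first prove two estimates on a single configuration, then an estimate on pairs, and finally combine them.

\subsection{Connected sets rich in defects}

Let $E_{x,v}$ be the event that some connected set $W\ni x$ with $|W|=v$ contains at least $\theta v/2$ defects. This is a local event.

\begin{lemma}\label{animals}
There are $\varepsilon=\varepsilon(d,\theta)\in(0,1)$ and $p_0=p_0(d,R,\theta)>0$ such that every $p_0$-dilute measure satisfies $\mu(E_{x,v})\le\exp(-\varepsilon v^\alpha)$ for all $x$ and all $v\ge1$.
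\end{lemma}

\begin{proof}
Say that a contour has \emph{class} $j\ge0$ if $2^j\le|\Gamma|<2^{j+1}$. Since $1/\alpha\le2$, its hull then has at most $4\cdot2^{j/\alpha}\le4^{j+1}$ sites. Put
\[
t_j:=\varepsilon\max\{v\,16^{-j},\ v^\alpha2^{-j}\}.
\]
Suppose that $W$ realizes $E_{x,v}$. Let $k_j$ be the number of contours of $\mathcal C$ of class $j$ whose hull meets $W$.

\medskip\noindent\textbf{Step 1.} We show that $k_j\ge t_j$ for some $j$. Assume the contrary. If $2^j>v^\alpha$, then $16^j>v$, so $t_j<1$ and $k_j=0$. By (a), the number of defects in $W$ is therefore at most
\[
\sum_{j:\,2^j\le v^\alpha}4\,t_j2^{j/\alpha}
\le4\varepsilon v\sum_{j\ge0}4^{-j}+4\varepsilon v^\alpha\sum_{j:\,2^j\le v^\alpha}2^{j/(d-1)}\le C'_d\,\varepsilon v .
\]
Fixing $\varepsilon<\min\{1,\theta/(2C'_d)\}$ gives a contradiction.

\medskip\noindent\textbf{Step 2.} Fix $j$ and let $m:=\lceil t_j\rceil\ge1$. Suppose that $k_j\ge m$ for some $W$, and choose $m$ of the corresponding contours. Walk around a spanning tree of $W$, starting at $x_0:=x$, and record the first visit to each of the $m$ hulls. This yields distinct contours $\Gamma_1,\dots,\Gamma_m\in\mathcal C$ of class $j$ and sites $x_i\in I(\Gamma_i)$ with
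\[
\sum_{i=1}^m\|x_i-x_{i-1}\|_1\le2dRv .
\]
Since $v/m\le16^j/\varepsilon$, the number of such sequences $(x_1,\dots,x_m)$ is at most
\[
2^{dm}\binom{2dRv+dm}{dm}\le\Big(2e\Big(1+\frac{2Rv}{m}\Big)\Big)^{dm}\le\big(6eR\,16^j/\varepsilon\big)^{dm}.
\]
For a fixed sequence and $p_0\le\frac12$, properties (b) and (c) bound the probability that such contours exist by $(2p_0^{2^j})^m$. Choose $p_0$ so small that
\[
2\,(6eR\,16^j/\varepsilon)^d\,p_0^{2^j}\le\exp(-2^{j+1})\qquad\text{for all }j\ge0 .
\]
We have $2^jm\ge2^j$ and $2^jm\ge\varepsilon v^\alpha$. So class $j$ contributes at most
\[
\exp(-2^{j+1}m)\le\exp(-2^j)\exp(-\varepsilon v^\alpha).
\]
The lemma follows because $\sum_{j\ge0}\exp(-2^j)<1$.
\end{proof}

From now on $\varepsilon$ and $p_0$ are fixed. Since $\mu=\int\mu_\eta\,\nu(d\eta)$, Markov's inequality and the Borel--Cantelli lemma show that, for $\nu$-almost every $\eta$ and every $x$,
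\begin{equation}\label{quenched}
\mu_\eta(E_{x,v})\le\exp(-\varepsilon v^\alpha/2)\qquad\text{for all large }v.
\end{equation}

\subsection{Spatial averages under arbitrary boundary conditions}

We use the following form of the large deviation upper bound for Gibbs measures, combined with the variational principle (\citealp{FO,Olla}; \citealp[Sections 15.4 and 15.5]{Georgii}).

\begin{quote}
\textbf{(LD)} Let $\mu$ be a translation-invariant Gibbs measure for a finite-range, translation-invariant interaction on a finite spin space. Let $u$ be a local function with values in $\R^k$, and let $C\subset\R^k$ be closed. Suppose that no translation-invariant Gibbs measure $\rho$ has $\rho(u)\in C$. Then the $\mu$-probability that the average of $u\circ\vartheta_y$ over a cube lies in $C$ decays exponentially in the volume of the cube.
\end{quote}

Put $M_nf:=|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}f\circ\vartheta_x$. The next lemma is the only place where identification is used.

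\begin{lemma}\label{averages}
Let $f$ be local and $t>0$. There is $c_1>0$ such that, for $\nu$-almost every $\eta$ and all large $n$,
\[
\max_\tau\gamma^\eta_{2n}\big(M_nf\ge\mu(f)+t\,\big|\,\tau\big)\le\exp(-c_1n^d).
\]
\end{lemma}

\begin{proof}
Let $F_n:=\{M_nf\ge\mu(f)+t\}$ and $\bar f:=b^{-d}\sum_{x\in B_0}f\circ\vartheta_x$. Then $M_nf$ is the average of $\bar f\circ\vartheta_{by}$ over $y\in Q_n$.

The periodic Gibbs measures with $\rho(\bar f)\ge\mu(f)+t$ form a compact set not containing $\mu$. None of them has image $\nu$, and $\rho\mapsto T\rho$ is continuous. Hence there are local functions $g_1,\dots,g_k$ of $\eta$ and $s>0$ such that each of these measures satisfies
\begin{equation}\label{separate}
\max_i|T\rho(g_i)-\nu(g_i)|>2s .
\end{equation}
Let $u_i(\sigma)$ be the conditional expectation of $g_i(\eta)$ given $\sigma$. It is local, and $\rho(u_i)=T\rho(g_i)$. Define
\[
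g_{i,n}:=\frac1{|Q_n|}\sum_{y\in Q_n}g_i\circ\vartheta_y,\qquad
u_{i,n}:=\frac1{|Q_n|}\sum_{y\in Q_n}u_i\circ\vartheta_{by}.
\]
Regard each block as a single spin and apply (LD) to $(\bar f,u_1,\dots,u_k)$. By \eqref{separate}, the event
\[
F_n\cap\{\max_i|u_{i,n}-\nu(g_i)|\le2s\}
\]
has probability exponentially small in $n^d$. Given $\sigma$, the variables $\eta_y$ are independent and $g_{i,n}$ has mean $u_{i,n}$. By the bounded differences inequality, the event $\{|g_{i,n}-u_{i,n}|>s\}$ is exponentially unlikely as well.

Let $G_n:=\{\eta:\max_i|g_{i,n}-\nu(g_i)|\le s\}$. We have shown that, for some $c_1>0$ and all large $n$,
\[
\int_{G_n}\mu_\eta(F_n)\,\nu(d\eta)\le\exp(-3c_1n^d).
\]
By the ergodic theorem, almost every $\eta$ belongs to $G_n$ for all large $n$. Markov's inequality and the Borel--Cantelli lemma then give $\mu_\eta(F_n)\le\exp(-2c_1n^d)$ for almost every $\eta$ and all large $n$.

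For large $n$, the event $F_n$ depends only on the spins in $\Lambda_{2n}$. The factor $T_{Q_{2n}}(\eta|\sigma)$ does not involve the boundary condition, so
\[
\gamma^\eta_{2n}(F_n|\tau)\le e^{K|\partial\Lambda_{2n}|}\,\gamma^\eta_{2n}(F_n|\tau')\qquad\text{for all }\tau,\tau'.
\]
Integrate $\tau'$ against $\mu_\eta$ and use \eqref{posterior}. Since $|\partial\Lambda_{2n}|=O(n^{d-1})$, the lemma follows.
\end{proof}

\subsection{Exchanging two configurations on a truncated cluster}

Consider a pair $(\sigma,\sigma')$. Let $D$ be the set of sites that are defects of at least one of the two configurations. A block $B$ is \emph{heavy} if $|D\cap B|\ge\theta b^d$, and \emph{light} otherwise. Let $\bar D$ be the union of $D$ and all heavy blocks.

The set $\bar D$ is partitioned into \emph{pieces}: the heavy blocks, and the single sites of $D$ lying in light blocks. Each piece is connected, has at most $b^d$ sites, and has at least a fraction $\theta$ of its sites in $D$. Consequently,
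\begin{equation}\label{rich}
\begin{gathered}
\text{if a connected union of pieces has $v$ sites, then at least}\\
\text{one of $\sigma,\sigma'$ has $\theta v/2$ or more defects in it.}
\end{gathered}
\end{equation}

For $\Delta\subset\Lambda_r$, let $W_r(\Delta)$ be the union of the connected components of $\bar D\cap\Lambda_r$ that meet $\Delta$. This set increases with $r$. It is a union of pieces, because $\Lambda_r$ is a union of blocks.

Let $\Psi$ be the map which exchanges $\sigma$ and $\sigma'$ on $W_r(\Delta)$. Exchanges do not alter $D$, so they do not alter $W_r(\Delta)$. Thus $\Psi$ is an involution.

\begin{lemma}[Key lemma]\label{key}
Let $r<N$. Let $\Q=\pi\otimes\pi'$, where $\pi\gamma^\eta_N=\pi$ and $\pi'\gamma^\eta_N=\pi'$. For every measurable set $E$ of pairs and every $k\ge0$,
\[
\Q\big(\Psi(\sigma,\sigma')\in E,\ \ |W_{r+1}(\Delta)|-|W_r(\Delta)|\le k\big)\le e^{Kk}\,\Q(E).
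\]
\end{lemma}

\begin{proof}
Write $W:=W_r(\Delta)$ and condition on both configurations outside $\Lambda_N$. The weight of a pair is then proportional to
\[
e^{-H_{\Lambda_N}(\sigma)-H_{\Lambda_N}(\sigma')}\prod_{y\in Q_N}T(\eta_y|\sigma_{B_y})\,T(\eta_y|\sigma'_{B_y}).
\]

The product is unchanged by $\Psi$. Indeed, a heavy block is either contained in $W$ or disjoint from it, so its two factors are exchanged or left alone. In a light block, both configurations have fewer than $\theta b^d$ defects before and after the exchange, so stability applies.

Now consider a term $\Phi_X(\sigma)+\Phi_X(\sigma')$. It is unchanged if $X\cap W=\emptyset$. It is also unchanged if $X\setminus W$ avoids $D$, since then $\sigma=\sigma'$ on $X\setminus W$ and the configurations are exchanged on the whole of $X$. In the remaining case, $X$ contains a site $z\in D\setminus W$ adjacent to $W$. Such a site lies in $\Lambda_{r+1}$, hence in $W_{r+1}(\Delta)\setminus W$. Each of these terms changes by at most $4\|\Phi_X\|_\infty$. Summing over $z$, the energy changes by at most $K\,|W_{r+1}(\Delta)\setminus W|$.

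On the event considered, the weight of a pair is therefore at most $e^{Kk}$ times the weight of its image. Since $\Psi$ is injective, summing over pairs proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Set
\[
\kappa:=\frac{\varepsilon}{4K}\le1,\qquad \chi:=\Big(\frac{\kappa}{10\,dRb}\Big)^d .
\]
Choose an integer $L$ with $(b^d+1)\exp(-\varepsilon L^\alpha)\le\chi/4$, and let $f$ be the indicator of $\bigcup_{v=L}^{L+b^d}E_{0,v}$. This function is local, and $\mu(f)\le\chi/4$ by Lemma \ref{animals}.

Fix $\eta$ such that $\mu_\eta$ satisfies \eqref{posterior} and \eqref{quenched}, and the conclusion of Lemma \ref{averages} holds for this $f$ and $t=\chi/4$. Almost every $\eta$ qualifies. Fix $\Delta\subset\Lambda_m$ and let $n\ge2m$ be large. For an arbitrary boundary condition $\tau$, let $(\sigma,\sigma')$ have law
\[
\Q:=\gamma^\eta_{4n}(\cdot|\tau)\otimes\mu_\eta .
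\]
Lemma \ref{key} applies with $N=4n$. All the estimates below are uniform in $\tau$.

\medskip\noindent\textbf{Step 1: reduction to one cluster.} The exchange on $W_{2n}(\Delta)$ interchanges $\sigma_\Delta$ and $\sigma'_\Delta$, because the sites of $\Delta$ outside this set are not in $D$. Apply Lemma \ref{key} with $r=2n$, $k=0$ and $E=\{\sigma'_\Delta\in F\}$. For every $F\subset S^\Delta$ we obtain
\begin{equation}\label{reduction}
\Q(\sigma_\Delta\in F)-\Q(\sigma'_\Delta\in F)\le\Q\big(W_{2n+1}(\Delta)\ne W_{2n}(\Delta)\big)\le\sum_{x\in\Delta}\Q(J_x),
\end{equation}
where $J_x$ is the event that a path in $\bar D$ joins $x$ to the complement of $\Lambda_{2n}$.

Fix $x\in\Delta$ and write $v_r:=|W_r(\{x\})|$. One step of a path cannot go from $\Lambda_i$ beyond $\Lambda_{i+1}$. On $J_x$ we thus have $v_r\ge r-m\ge n/2$ for $n\le r\le2n$.

\medskip\noindent\textbf{Step 2: small sections are unlikely.} Let $n\le r<2n$ and $v\ge n/2$. Suppose that $v_r=v$, and let $\Psi$ be the exchange on $W_r(\{x\})$. By \eqref{rich}, either $\sigma'$ or the second coordinate of $\Psi(\sigma,\sigma')$ belongs to $E_{x,v}$. Lemma \ref{key} and \eqref{quenched} give
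\[
\Q\big(v_r=v,\ v_{r+1}-v_r\le\kappa v^\alpha\big)\le\big(1+e^{K\kappa v^\alpha}\big)\,\mu_\eta(E_{x,v})\le2e^{-\varepsilon v^\alpha/4}.
\]
Outside an event of probability at most $2n\sum_{v\ge n/2}e^{-\varepsilon v^\alpha/4}$, the event $J_x$ therefore implies
\begin{equation}\label{growth}
v_n\ge1\quad\text{and}\quad v_{r+1}\ge v_r+\kappa\,v_r^{1-1/d}\quad\text{for all }n\le r<2n .
\end{equation}

\medskip\noindent\textbf{Step 3: large sections force a positive density.} For $0\le u\le1$ we have $(1+u)^{1/d}\ge1+u/(2d)$. So \eqref{growth} implies $v_{r+1}^{1/d}\ge v_r^{1/d}+\kappa/(2d)$. Since $|\Lambda_{2n}|\le(5Rbn)^d$, it follows that
\[
v_{2n}\ge\Big(\frac{\kappa n}{2d}\Big)^d\ge\chi\,|\Lambda_{2n}| .
\]
In particular $v_{2n}\ge L$ for large $n$.

\medskip\noindent\textbf{Step 4: a positive density is unlikely.} Assume \eqref{growth} and take any $z\in W_{2n}(\{x\})$. Start from the piece containing $z$, and add adjacent pieces one at a time until there are at least $L$ sites. The result is a connected union of pieces with at most $L+b^d$ sites. By \eqref{rich},
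\[
f(\vartheta_z\sigma)+f(\vartheta_z\sigma')\ge1 .
\]
Summing over $z$ gives $M_{2n}f(\sigma)+M_{2n}f(\sigma')\ge\chi$. One of the two averages is then at least $\chi/2\ge\mu(f)+\chi/4$. Both marginals of $\Q$ are mixtures of the measures $\gamma^\eta_{4n}(\cdot|\tau')$. By Lemma \ref{averages}, applied with $2n$ in place of $n$, the event \eqref{growth} has probability at most $2\exp(-c_1n^d)$.

\medskip\noindent\textbf{Conclusion.} Steps 2 and 4 bound $\Q(J_x)$. Insert this bound in \eqref{reduction}, and compare two boundary conditions through $\mu_\eta$. For all large $n$,
\[
\delta_{4n}(\Delta,\eta)\le2|\Delta|\Big(2n\sum_{v\ge n/2}e^{-\varepsilon v^\alpha/4}+2e^{-c_1n^d}\Big)\le\exp(-\varepsilon n^\alpha/9).
\]
As $\delta_n$ is non-increasing in $n$, the theorem holds with $c=\varepsilon/45$. \qed

\section{Proof of Proposition \ref{transfer}}\label{sec:transfer}

\noindent\textbf{Step 1: releasing finitely many constraints.} Fix a finite set $V$. For a local function $g$, put $\hat g:=\gamma_{B_V}(g|\cdot)$. For $a\in A^V$, put
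\[
h_a:=\gamma_{B_V}\big(T_V(a|\cdot)\,\big|\,\cdot\big).
\]
The functions $h_a$ depend only on the spins in $\partial B_V$. They satisfy $c_V\le h_a\le1$ for some $c_V>0$.

For $V\subset Q_{n-1}$, define $m^\eta_n(\cdot|\tau)$ like $\gamma^\eta_n(\cdot|\tau)$, but with $T_{Q_n\setminus V}$ in place of $T_{Q_n}$. The remaining constraints do not involve $B_V$, so $m^\eta_n(g|\tau)=m^\eta_n(\hat g|\tau)$. Write $a\eta$ for the configuration equal to $a$ on $V$ and to $\eta$ elsewhere. Then
\begin{equation}\label{release}
\gamma^{a\eta}_n(g|\tau)=\frac{m^\eta_n\big(g\,T_V(a|\cdot)\,\big|\,\tau\big)}{m^\eta_n(h_a|\tau)},\qquad
m^\eta_n(g|\tau)=\frac{\gamma^\eta_n(\hat g/h_{\eta_V}|\tau)}{\gamma^\eta_n(1/h_{\eta_V}|\tau)} .
\end{equation}
The first identity follows from the definitions. The second follows by applying the first, with $a=\eta_V$, to $\hat g/h_{\eta_V}$ and to $1/h_{\eta_V}$.

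Let $\eta\in\U$. By the second identity, $m^\eta_n(\cdot|\tau)$ converges weakly, uniformly in $\tau$, to a measure $m^\eta$. This measure does not depend on $\eta_V$, and $m^\eta\gamma_{B_V}=m^\eta$. By the first identity, $a\eta\in\U$ and
\begin{equation}\label{joint}
m^\eta(h_a)\,\pi^{a\eta}(d\sigma)=T_V(a|\sigma)\,m^\eta(d\sigma).
\end{equation}
In particular, $\U$ is invariant under finite modifications.

\medskip\noindent\textbf{Step 2: proof of (i).} For any Gibbs measure $\rho$ and finite $U\supset Q_n$,
\[
T\rho(a|\eta_{U\setminus V})=\frac{\rho\big(h_a\,T_{U\setminus V}(\eta|\cdot)\big)}{\rho\big(T_{U\setminus V}(\eta|\cdot)\big)}\ge c_V .
\]
Conditioning on the spins outside $\Lambda_n$ shows that this is an average over $\tau$ of the numbers $m^\eta_n(h_a|\tau)$. These numbers depend on $\eta$ only through $Q_n\setminus V$. By \eqref{release} and the bounds on $h_a$, their oscillation in $\tau$ is at most $C_V\,\delta_n(\partial B_V,\eta)$. This proves (i). It also shows that, for every Gibbs measure $\rho$,
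\begin{equation}\label{limit}
\lim_{n\to\infty}T\rho(a|\eta_{Q_n\setminus V})=m^\eta(h_a),\qquad\eta\in\U .
\end{equation}

\medskip\noindent\textbf{Step 3: the specification.} We must define $\gamma'$ at every configuration, including those outside $\U$. Let $\nu_0$ be the image of some Gibbs measure. Enumerate $\Z^d$ as $y_1,y_2,\dots$ and put $V_k:=\{y_1,\dots,y_k\}$. Let $q_k(\cdot|\eta)$ be the probability vector on $A$ proportional to
\[
a\mapsto\liminf_{n\to\infty}\nu_0(\eta_{y_k}=a\,|\,\eta_{Q_n\setminus V_k}).
\]
It is measurable, bounded below by $c_{V_k}$, and depends only on $\eta$ off $V_k$. By (i), it is continuous at each point of $\U$, and there the $\liminf$ is a limit. Set
\[
\gamma'_{V_k}(\eta_{V_k}|\eta):=\prod_{i=1}^kq_i(\eta_{y_i}|\eta).
\]
Summing successively over $\eta_{y_1},\dots,\eta_{y_k}$ shows that this is a probability kernel. For $j<k$, the factors with $i>j$ do not depend on $\eta_{V_j}$. Hence conditioning $\gamma'_{V_k}$ on $V_k\setminus V_j$ gives $\gamma'_{V_j}$. For a general $V$, define $\gamma'_V$ by conditioning any $\gamma'_{V_k}$ with $V_k\supset V$.

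This is a non-null specification. Since $\U$ is invariant under finite modifications, its kernels are continuous at every point of $\U$. By the chain rule and \eqref{limit},
\begin{equation}\label{spec}
\gamma'_V(a|\eta)=m^\eta(h_a),\qquad\eta\in\U .
\end{equation}

\medskip\noindent\textbf{Step 4: proof of (ii).} Let $\rho$ be a Gibbs measure with $T\rho(\U)=1$. By \eqref{limit}, \eqref{spec} and martingale convergence, $T\rho$ is consistent with $\gamma'$. By \eqref{posterior}, $\rho_\eta=\pi^\eta$ almost surely. Thus $\rho=\int\pi^\eta\,T\rho(d\eta)$, which gives injectivity.

Conversely, let $\lambda$ be consistent with $\gamma'$ and carried by $\U$. Sample $\eta$ from $\lambda$, then $\sigma$ from $\pi^\eta$, and call $\rho$ the law of $\sigma$. By \eqref{joint} and \eqref{spec}, the conditional law of $(\sigma,\eta_V)$ given $\eta$ off $V$ is $m^\eta(d\sigma)\,T_V(\eta_V|\sigma)$. Hence $\rho\gamma_{B_V}=\rho$, and $\eta_V$ has law $T_V(\cdot|\sigma)$ given $\sigma$. As $V$ is arbitrary, $\rho$ is a Gibbs measure and $\lambda=T\rho$.

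Finally, both $T$ and $\eta\mapsto\pi^\eta$ intertwine the shift of $\eta$ by $y$ with the shift of $\sigma$ by $by$. So $\rho$ is periodic exactly when $\lambda$ is translation invariant. \qed

\section{Concluding remarks}\label{sec:conclusion}

Our results leave three questions open.

\begin{itemize}
\item \textbf{Intermediate temperatures.} Theorem \ref{ising} does not cover the whole range $\beta>\beta_c$. Lemma \ref{averages} holds there whenever the kernel separates the phases. What is missing is a replacement for Lemma \ref{animals} once the defects of the two copies together percolate.

\item \textbf{Kernels that merge phases.} If two pure phases have the same image, the constrained system does not have a unique Gibbs measure almost surely. The image might still be almost Gibbsian, since its conditional probabilities need not detect the hidden phase. Our method does not decide this case.

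\item \textbf{The continuity rate.} The exponent $(d-1)/d$ comes from the surface cost of a droplet in Lemma \ref{animals}, which ignores the information carried by $\eta$. We expect the true rate to be exponential, but have not proved it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Aizenman(1980)]{Aizenman}
Aizenman, M., 1980. Translation invariance and instability of phase coexistence in the two dimensional Ising system. Comm. Math. Phys. 73, 83--94.

\bibitem[van den Berg(1993)]{vdB}
van den Berg, J., 1993. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. Comm. Math. Phys. 152, 161--166.

\bibitem[Bertini et al.(2006)]{BCO}
Bertini, L., Cirillo, E.N.M., Olivieri, E., 2006. Renormalization group in the uniqueness region: weak Gibbsianity and convergence. Comm. Math. Phys. 261, 323--378.

\bibitem[Bodineau(2006)]{Bodineau}
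Bodineau, T., 2006. Translation invariant Gibbs states for the Ising model. Probab. Theory Related Fields 135, 153--168.

\bibitem[Bodineau et al.(2000)]{BIV}
Bodineau, T., Ioffe, D., Velenik, Y., 2000. Rigorous probabilistic analysis of equilibrium crystal shapes. J. Math. Phys. 41, 1033--1098.

\bibitem[Bricmont et al.(1998)]{BKL}
Bricmont, J., Kupiainen, A., Lefevere, R., 1998. Renormalization group pathologies and the definition of Gibbs states. Comm. Math. Phys. 194, 359--388.

\bibitem[Dobrushin and Shlosman(1999)]{DS}
Dobrushin, R.L., Shlosman, S.B., 1999. ``Non-Gibbsian'' states and their Gibbs description. Comm. Math. Phys. 200, 125--179.

\bibitem[van Enter et al.(1995)]{EFK}
van Enter, A.C.D., Fern\'andez, R., Koteck\'y, R., 1995. Pathological behavior of renormalization-group maps at high fields and above the transition temperature. J. Stat. Phys. 79, 969--992.

\bibitem[van Enter et al.(1993)]{EFS}
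van Enter, A.C.D., Fern\'andez, R., Sokal, A.D., 1993. Regularity properties and pathologies of position-space renormalization-group transformations: scope and limitations of Gibbsian theory. J. Stat. Phys. 72, 879--1167.

\bibitem[van Enter et al.(2020)]{ELP}
van Enter, A.C.D., Le Ny, A., Paccaut, F., 2020. Markov and almost Markov properties in one, two or more directions. arXiv:2011.14664.

\bibitem[Fern\'andez et al.(2003)]{FLR}
Fern\'andez, R., Le Ny, A., Redig, F., 2003. Variational principle and almost quasilocality for renormalized measures. J. Stat. Phys. 111, 465--478.

\bibitem[Fern\'andez and Pfister(1997)]{FP}
Fern\'andez, R., Pfister, C.-E., 1997. Global specifications and nonquasilocality of projections of Gibbs measures. Ann. Probab. 25, 1284--1315.

\bibitem[F\"ollmer and Orey(1988)]{FO}
F\"ollmer, H., Orey, S., 1988. Large deviations for the empirical field of a Gibbs measure. Ann. Probab. 16, 961--977.

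\bibitem[Friedli and Velenik(2017)]{FV}
Friedli, S., Velenik, Y., 2017. Statistical Mechanics of Lattice Systems. Cambridge University Press.

\bibitem[Georgii(2011)]{Georgii}
Georgii, H.-O., 2011. Gibbs Measures and Phase Transitions, second ed. De Gruyter.

\bibitem[Griffiths and Pearce(1979)]{GP}
Griffiths, R.B., Pearce, P.A., 1979. Mathematical properties of position-space renormalization-group transformations. J. Stat. Phys. 20, 499--545.

\bibitem[Higuchi(1981)]{Higuchi}
Higuchi, Y., 1981. On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model. In: Random Fields (Esztergom, 1979). North-Holland, pp. 517--534.

\bibitem[Israel(1981)]{Israel}
Israel, R.B., 1981. Banach algebras and Kadanoff transformations. In: Random Fields (Esztergom, 1979). North-Holland, pp. 593--608.

\bibitem[K\"ulske et al.(2004)]{KLR}
K\"ulske, C., Le Ny, A., Redig, F., 2004. Relative entropy and variational properties of generalized Gibbsian measures. Ann. Probab. 32, 1691--1726.

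\bibitem[Maes et al.(2000)]{MRSV}
Maes, C., Redig, F., Shlosman, S., Van Moffaert, A., 2000. Percolation, path large deviations and weakly Gibbs states. Comm. Math. Phys. 209, 517--545.

\bibitem[Maes et al.(1999)]{MRV}
Maes, C., Redig, F., Van Moffaert, A., 1999. Almost Gibbsian versus weakly Gibbsian measures. Stochastic Process. Appl. 79, 1--15.

\bibitem[Olla(1988)]{Olla}
Olla, S., 1988. Large deviations for Gibbs random fields. Probab. Theory Related Fields 77, 343--357.

\bibitem[Zahradn\'ik(1984)]{Zahradnik}
Zahradn\'ik, M., 1984. An alternate version of Pirogov--Sinai theory. Comm. Math. Phys. 93, 559--581.

\end{thebibliography}

\end{document}
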